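\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[The postage stamp problem, by counting holes]{The postage stamp problem in any dimension, by counting holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a finite subset of $\Z^d$. Granville and Shakan described the sumsets $NA$ for all large $N$. We show that if $k\geq 2d-1$, and $kA$ misses $h$ of the lattice points in its convex hull, then their description is valid for all $N\geq k+h$. This is best possible in every dimension, and does not depend on the size of $A$ or on the volume of its convex hull.
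\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite set of lattice points. We wish to know how large $N$ must be before the sumset
\[
NA:=\{a_1+\cdots+a_N:\ a_1,\dots,a_N\in A\}
\]
takes its eventual shape. We suppose that $0\in A\subset \Z^d$, and that the convex hull $H(A)$ has dimension $d\geq 1$.\footnote{It is usual to assume also that $A$ generates $\Z^d$. We will not need this, though our bounds are strongest when $\Z^d$ is taken to be the lattice generated by $A$.} Write $C_A$ for the cone generated by $A$ and $\mathcal P(A):=\bigcup_{N\geq1}NA$ for the semigroup, and let
\[
\mathcal E(A):=(C_A\cap\Z^d)\setminus \mathcal P(A)
\]
be the \emph{exceptional set}. If $n\in NA$ and $a\in A$ then $aN-n\in\mathcal P(a-A)$, and so $NA$ avoids each of the sets $aN-\mathcal E(a-A)$. Granville and Shakan \cite{GS} proved that eventually there is no other obstruction; that is,
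\begin{equation}\label{eq:str}
NA=(NH(A)\cap\Z^d)\setminus\bigcup_{a\in A}\big(aN-\mathcal E(a-A)\big)
\end{equation}
for all large $N$. Let $N_A$ be the least positive integer such that \eqref{eq:str} holds whenever $N\geq N_A$. They asked for an upper bound on $N_A$.

The case $d=1$ is the postage stamp problem with at most $N$ stamps. If $A$ has smallest element $0$, largest element $b\geq 2$ and gcd $1$, then $N_A\leq 2\lfloor \frac b2\rfloor$ by \cite[Theorem 1]{GS}, which improved on work going back to Nathanson \cite{Nath}. Granville and Walker \cite{GW} then obtained the sharp bound
\begin{equation}\label{eq:GW}
N_A\leq b+2-\#A;
\end{equation}
see also Lev \cite{Lev}. The right side of \eqref{eq:GW} is one more than the number of integers in $[0,b]$ that $A$ misses. Read in this way, \eqref{eq:GW} extends to every dimension. We call a lattice point of $kH(A)$ which is not in $kA$ a \emph{hole} of $kA$, and let
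\[
h_k(A):=\#\big((kH(A)\cap\Z^d)\setminus kA\big).
\]

\begin{thm}\label{Thm1}
Let $A\subset\Z^d$ be as above, and let $k\geq 2d-1$ be an integer. Then \eqref{eq:str} holds for all
\[
N\geq k+h_k(A).
\]
Moreover, for any $d,k,h\geq1$ there are sets $A\subset \Z^d$, with convex hull of arbitrarily large volume, for which $h_k(A)=h$ and $N_A=k+h$.
\end{thm}

Taking $d=k=1$ gives a new proof of \eqref{eq:GW}, which uses no addition theorems in $\Z/b\Z$.

For $d\geq2$ the bounds in the literature grow with the size of $H(A)$. Let $V:=d!\Vol(H(A))$. Curran and Goldmakher \cite{CG} showed that $N_A\leq (d+1)V$ if $H(A)$ is a simplex. Granville, Shakan and Walker \cite{GSW} gave the first effective bound for general $A$, and suggested that perhaps $N_A\leq V$. Granville, Smith and Walker \cite{GSmW} proved, among other estimates, that $N_A\leq (d+1)(v-d)V^2$, where $v$ is the number of vertices of $H(A)$. Theorem \ref{Thm1} is of a different nature, and when $kA$ has few holes it is far stronger than even the suggested bound $V$. For instance, the examples in Theorem \ref{Thm1} have $V=d!\,w^d$ with $w$ as large as we please, yet the theorem gives $N_A$ exactly. The same phenomenon occurs for typical dense sets.

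\begin{cor}\label{Cor:random}
Fix $0<p\leq 1$. Let $A$ contain the corners of the cube $[0,w]^d$, together with each of its other lattice points independently with probability $p$. Then the expected value of $N_A$ is bounded in terms of $d$ and $p$ only.
\end{cor}

Apart from \eqref{eq:GW}, the closest result that we know of is a theorem of Kwak and Park \cite{KP}. They consider an isomorphic projection of a smooth, projectively normal variety cut out by quadrics, and bound the degrees in which it fails to be normal by the number of coordinates that were discarded. In our language the hypothesis that the projection is an isomorphism corresponds to the exceptional sets being empty. The main difficulty in Theorem \ref{Thm1} is that these sets may be infinite.

The parameter $k$ has to grow linearly with $d$: we will see that if $k\leq \frac{d-1}2$ then $N_A$ can be arbitrarily large even though $h_k(A)=0$. It seems likely that Theorem \ref{Thm1} holds for all $k\geq d$, and we can prove this for simplices.

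\begin{thm}\label{Thm2}
If $H(A)$ is a simplex then $N_A\leq k+h_k(A)$ for all $k\geq d$.
\end{thm}

In the plane, as on the line, it is enough to know how many lattice points are missing from $A$ itself. By the remark before Theorem \ref{Thm2}, this is false in every higher dimension.

\begin{thm}\label{Thm3}
If $A\subset\Z^2$ contains all but $h$ of the lattice points in its convex hull, then $N_A\leq 9h+3$. For each $h\geq2$ there is such a set with $N_A\geq 2h-1$.
\end{thm}

In general we may bound the number of holes using a triangulation. Define the \emph{excess} $e(A)$ to be the minimum of
\[
\sum_{\sigma\in\mathcal T}\big(d!\Vol(\sigma)-1\big)
\]
over all triangulations $\mathcal T$ of $H(A)$ into $d$-simplices with vertices in $A$. There is a triangulation in which every point of $A$ is a vertex, and this has at least $\#A-d$ simplices. Hence $e(A)\leq V-\#A+d$, and $e(A)$ may be much smaller than this.

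\begin{cor}\label{Cor:excess}
For every $A$ we have
\[
N_A\leq 2d-1+\binom{2d-1}{d}h_d(A)\quad\text{and}\quad N_A\leq 2d-1+\binom{3d-2}{d}e(A).
\]
\end{cor}

We have not been able to remove the binomial coefficients here when $d\geq 2$. In particular we do not prove that $N_A\leq V$ for all $A$, since for sparse sets $h_{2d-1}(A)$ is larger than $V$ by a factor depending on $d$.

In section \ref{sec:dead} we reduce Theorems \ref{Thm1} and \ref{Thm2} to a rounding problem. We solve this for arbitrary sets in section \ref{sec:general}, and more efficiently for simplices in section \ref{sec:simplex}. In section \ref{sec:number} we estimate $h_k(A)$, and section \ref{sec:examples} contains the examples. First we indicate the idea of the proof.

\subsection{A sliding window}
If $A=\{0,1,b-1,b\}$ and $N\leq b-2$, then the integers in $[0,b]$ which are missing from $NA$ are $N+1,\dots,b-2$. Each extra stamp fills exactly one of the $b-3$ holes of $A$, and \eqref{eq:str} holds as soon as they run out.

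In general we look at $kA$ through the window $kH(A)$. Each time that we allow one more summand, we translate the window by an element of $A$. A position in the window which has been filled then stays filled. Suppose that \eqref{eq:str} fails at some point $x$ for a large value of $N$. We will steer the window towards $x$ in such a way that a new position is filled \emph{at every step}. Since $x$ is still missing when we arrive, there must have been fewer than $h_k(A)$ steps.

\section{Dead ends}\label{sec:dead}

It is convenient to record the number of summands as an extra coordinate. Until the end of the proof of Lemma \ref{Lem:growth} we identify each $a\in A$ with $(a,1)\in\Z^{d+1}$, and write $\deg z$ for the last coordinate of $z\in\R^{d+1}$. Let $S$ be the set of all finite sums of elements of $A$, including the empty sum $0$, and let $C$ be the cone generated by $A$ in $\R^{d+1}$. The points of degree $N$ in $S$ and in $C$ are copies of $NA$ and $NH(A)$, respectively. So we call the elements of $(C\cap\Z^{d+1})\setminus S$ \emph{holes}, and there are $h_k(A)$ holes of degree $k$.

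Let $B\subset A$ be the set of vertices of $H(A)$, so that $B$ generates the cone $C$. A \emph{dead end} is a hole $x$ such that $x+b\in S$ for every $b\in B$.\footnote{The name is borrowed from the study of word metrics; see \cite{Sun}.}

\begin{lemma}\label{Lem:dead}
If \eqref{eq:str} fails for $N$ then there is a dead end of degree at least $N$.
\end{lemma}

\begin{proof}
There is a point $n\notin NA$ which belongs to the right side of \eqref{eq:str}. Let $x_0=(n,N)$, which is a hole. For each $b\in B$ the lattice point $bN-n\in \Z^d$ lies in $C_{b-A}$ but not in $\mathcal E(b-A)$, so it equals $\sum_{i=1}^M(b-a_i)$ for some $a_i\in A$. We may take $M\geq N$, by including terms with $a_i=b$, and then $x_0+(M-N)b\in S$. Therefore only finitely many of the points $x_0+\sum_{b\in B}m_bb$, with each $m_b\in\Z_{\geq0}$, are holes. Any one of largest degree is a dead end.
\end{proof}

The next result makes the sliding window precise.

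\begin{prop}\label{Prop:count}
Let $x$ be a hole of degree $N\geq k$. Suppose that there are points $x=z_N,z_{N-1},\dots,z_k$ in $C$ such that, for each $j$ with $k<j\leq N$,
\begin{enumerate}
\item[(i)] $z_{j-1}=z_j-b_j$ for some $b_j\in B$; and
\item[(ii)] $x+b_j=s_j+s_j'$ with $s_j,s_j'\in S$, where $z_j-s_j\in C$ and $\deg(z_j-s_j)\leq k$.
\end{enumerate}
Then $h_k(A)\geq N-k+1$.
\end{prop}

\begin{proof}
Note that $\deg z_j=j$. Moving a summand from $s_j$ to $s_j'$ keeps $z_j-s_j$ in $C$ and raises its degree by one, so we may assume that $\deg(z_j-s_j)=k$. Put $s_k=0$, and for $k\leq j\leq N$ define
\[
v_j:=z_j-s_j\quad\text{and}\quad y_j:=x-z_j=b_{j+1}+\cdots+b_N\in S.
\]
We have $v_j+y_j=x-s_j\notin S$, since $x\notin S$. Hence $v_j\notin S$, and so $v_j$ is a hole of degree $k$. On the other hand, if $k\leq i<j\leq N$ then
\[
v_j+y_i=(x+b_j-s_j)+(b_{i+1}+\cdots+b_{j-1})\in s_j'+S\subset S.
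\]
As $v_i+y_i\notin S$ we deduce that $v_i\neq v_j$. Therefore $v_k,\dots,v_N$ are distinct.
\end{proof}

If $x$ is a dead end of degree $N$ then each $x+b$ is a sum of $N+1$ elements of $A$, and we will take $s_j$ to be a subsum. The representations of $x+b$ for different $b$ need have nothing in common, and one path $z_N,\dots,z_k$ has to serve for all of them. What they do share is that their subsums come close to every point of the segment from $0$ to $x$, so we will make the path follow that segment.

\section{Arbitrary sets}\label{sec:general}

\subsection{Two rounding lemmas}
The first lemma supplies the path. It is a simple relative of the Steinitz lemma \cite{GrS}.

\begin{lemma}\label{Lem:walk}
Let $x\in C$ have integer degree $N\geq d$. There are points $x=z_N,z_{N-1},\dots,z_d$ in $C$ such that, for $d<j\leq N$, we have $z_{j-1}=z_j-b_j$ with $b_j\in B$, and
\begin{equation}\label{eq:walk}
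z_j-\frac{j-d}{N+1}\,(x+b_j)\ \text{ is a point of $C$ of degree $d$.}
\end{equation}
\end{lemma}

\begin{proof}
We construct the $z_j$ in turn so that
\[
w_j:=z_j-\frac{j-d}{N}\,x
\]
is a point of $C$ of degree $d$, which ensures that $z_j\in C$. This holds for $w_N=\frac dN x$. Suppose that it holds for some $j>d$. Then $w_j+x/N$ is a point of $C$ of degree $d+1$. By Carath\'eodory's theorem it is a non-negative combination of at most $d+1$ elements of $B$. The coefficients sum to $d+1$, so one of these elements, which we take as $b_j$, has coefficient at least $1$. Then $w_{j-1}=w_j+x/N-b_j\in C$, as required.

Now let $\tau=\frac{j-d}{N+1}\in[0,1]$, so that $\frac{j-d-\tau}N=\tau$. Then
\[
(1-\tau)w_j+\tau w_{j-1}=z_j-\frac{j-d-\tau}{N}\,x-\tau b_j=z_j-\tau(x+b_j),
\]
and \eqref{eq:walk} follows by convexity.
\end{proof}

The second lemma replaces a fractional subsum by a genuine one. It is a variant of the Shapley--Folkman lemma \cite{Starr}, with the usual proof. Given $z\in\Z^{d+1}$ and $a_1,\dots,a_r\in A$, not necessarily distinct, we write
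\[
w(\xi):=z-\sum_{i=1}^r\xi_ia_i\quad\text{and}\quad U(\xi):=\{i:\ 0<\xi_i<1\}
\]
for $\xi\in[0,1]^r$. Let $\lfloor\xi\rfloor$ and $\lceil\xi\rceil$ be obtained by rounding each coordinate down, and up, respectively. Then
\begin{equation}\label{eq:floor}
w(\lfloor\xi\rfloor)=w(\xi)+\sum_{i\in U(\xi)}\xi_ia_i .
\end{equation}

\begin{lemma}\label{Lem:round}
Suppose that $w(\xi)\in C$ and $\deg w(\xi)\leq d$ for some $\xi\in[0,1]^r$. Then there exists $\epsilon\in\{0,1\}^r$ with $w(\epsilon)\in C$ and $\deg w(\epsilon)\leq 2d-1$.
\end{lemma}

\begin{proof}
The set $Q=\{\xi\in[0,1]^r: w(\xi)\in C\}$ is a non-empty polytope. Take $\xi$ to be a vertex of $Q$ at which $\deg w(\xi)$ is minimal, and write $w=w(\xi)$ and $U=U(\xi)$, so that $\deg w\leq d$.

There is no relation $\sum_{i\in U}\eta_ia_i=\lambda w$ in which $\eta\neq 0$ is supported on $U$. For otherwise $w(\xi\pm t\eta)=(1\mp t\lambda)w$, so that both of $\xi\pm t\eta$ lie in $Q$ for small $t>0$, and $\xi$ is not a vertex. Hence the $a_i$ with $i\in U$ are linearly independent, and if $w\neq0$ then $w$ is not in their span.

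If $w\neq0$ then $\#U\leq d$, and \eqref{eq:floor} gives $\deg w(\lfloor\xi\rfloor)<2d$. If $w=0$ then $\#U\leq d+1$, and \eqref{eq:floor} gives $\deg w(\lfloor\xi\rfloor)<d+1\leq 2d$. In either case $w(\lfloor\xi\rfloor)$ lies in $C$ and has integer degree, so we may take $\epsilon=\lfloor\xi\rfloor$.
\end{proof}

\subsection{The upper bound in Theorem \ref{Thm1}}

\begin{proof}
Suppose that \eqref{eq:str} fails for some integer which is at least $k+h_k(A)$. By Lemma \ref{Lem:dead} there is a dead end $x$ of degree $N\geq k+h_k(A)$. Since $k\geq d$, Lemma \ref{Lem:walk} provides points $z_N,\dots,z_k\in C$ which satisfy (i) of Proposition \ref{Prop:count}.

Fix $j$ with $k<j\leq N$. As $x$ is a dead end we can write $x+b_j=a_1+\cdots+a_{N+1}$ with each $a_i\in A$. By \eqref{eq:walk} we may apply Lemma \ref{Lem:round} with $z=z_j$ and every $\xi_i=\frac{j-d}{N+1}$. If $\epsilon$ is the resulting vector, then
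\[
s_j=\sum_i\epsilon_ia_i\quad\text{and}\quad s_j'=\sum_i(1-\epsilon_i)a_i
\]
satisfy (ii), because $2d-1\leq k$. Proposition \ref{Prop:count} now gives $h_k(A)\geq N-k+1$, a contradiction.
\end{proof}

\section{Simplices}\label{sec:simplex}

In the last section we paid once for the distance from the path to the segment, and again for rounding. For a simplex we can make the first error absorb the second.

Suppose that $B=\{e_0,\dots,e_d\}$, which is a basis of $\R^{d+1}$. Write $z^{(l)}$ for the coefficient of $e_l$ in $z$. Then $\deg z=\sum_lz^{(l)}$, and $C$ consists of the points whose coefficients are all non-negative. We keep the notation of Lemma \ref{Lem:round}. The proof of the following refinement adapts the method of Beck and Fiala \cite{BF}, in the form known as iterative relaxation \cite{SL}.

\begin{lemma}\label{Lem:round2}
Suppose that, for some $\xi\in[0,1]^r$, the coefficients of $w(\xi)$ all lie in $[0,1]$ and are not all equal to $1$. Then there exists $\epsilon\in\{0,1\}^r$ with $w(\epsilon)\in C$ and $\deg w(\epsilon)\leq d$.
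\end{lemma}

\begin{proof}
For $\xi\in[0,1]^r$ and $L\subset\{0,\dots,d\}$ let
\[
\Phi(\xi,L):=\deg w(\xi)+\sum_{l\in L}\big(1-w(\xi)^{(l)}\big).
\]
Call the pair $(\xi,L)$ \emph{good} if
\begin{enumerate}
\item[(a)] $0\leq w(\xi)^{(l)}\leq1$ for each $l\in L$;
\item[(b)] $w(\lceil\xi\rceil)^{(l)}\geq0$ for each $l\notin L$; and
\item[(c)] $\Phi(\xi,L)\leq d+1$ and $\deg w(\xi)<d+1$.
\end{enumerate}
Conditions (a) and (b) imply that $w(\xi)\in C$, and (a) implies that $\deg w(\xi)\leq\Phi(\xi,L)$. By hypothesis there is a good pair with $L=\{0,\dots,d\}$. Select a good pair for which $\#L+\#U(\xi)$ is minimal, and write $U=U(\xi)$.

Let $Q$ be the polytope of those $\xi'\in[0,1]^r$ which agree with $\xi$ outside $U$ and satisfy (a). They all satisfy (b), since $\lceil\xi'\rceil\leq\lceil\xi\rceil$ coordinatewise. Choose a vertex $\xi'$ of $Q$ which minimizes $\Phi(\xi',L)$ and, subject to that, minimizes $\deg w(\xi')$. If $\Phi(\xi',L)<d+1$ then $\xi'$ satisfies (c). If not, then $\Phi(\xi',L)=\Phi(\xi,L)=d+1$, so that $\deg w(\xi')\leq\deg w(\xi)$, and again $\xi'$ satisfies (c). Thus $(\xi',L)$ is good, and $U(\xi')=U$ by minimality. We may therefore assume that $\xi$ is itself a vertex of $Q$.

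If $U$ is empty then we take $\epsilon=\xi$, so suppose not. Let $L_0$ and $L_1$ be the sets of $l\in L$ for which $w(\xi)^{(l)}$ equals $0$ and $1$, respectively. As $\xi$ is a vertex of $Q$, and none of the constraints $0\leq\xi_i\leq1$ with $i\in U$ is tight, we have
\[
\#U\leq\#L_0+\#L_1.
\]
Removing an element $l\in L_1$ from $L$ preserves (a) and (c), so by minimality it must violate (b). This means that $\sum_{i\in U}(1-\xi_i)a_i^{(l)}>1$. Summing over $l\in L_1$, and recalling that the coefficients of $a_i$ are non-negative with sum $1$, we obtain
\[
\sum_{i\in U}(1-\xi_i)>\#L_1,
\]
which also holds if $L_1$ is empty. Therefore $\sum_{i\in U}\xi_i<\#U-\#L_1\leq\#L_0$. By \eqref{eq:floor} we have $w(\lfloor\xi\rfloor)\in C$ and
\[
\deg w(\lfloor\xi\rfloor)<\deg w(\xi)+\#L_0\leq\Phi(\xi,L)\leq d+1,
\]
so we may take $\epsilon=\lfloor\xi\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
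By Lemma \ref{Lem:dead}, it suffices to verify the hypotheses of Proposition \ref{Prop:count} for a dead end $x$ of degree $N\geq k$. The coefficients $x^{(l)}$ are not all integers, as $x\notin S$.

List the pairs of integers $(l,i)$ with $0\leq l\leq d$ and $1\leq i\leq x^{(l)}$, in non-decreasing order of $i/x^{(l)}$. There are $\sum_l\lfloor x^{(l)}\rfloor\geq N-d\geq N-k$ of them. Starting from $z_N=x$, we run through the first $N-k$ pairs, subtracting $e_l$ when we reach $(l,i)$. This gives points $z_N,\dots,z_k\in C$ which satisfy (i).

Suppose that the step from $z_j$ to $z_{j-1}$ comes from $(l,i)$, and let $\theta=i/x^{(l)}\in(0,1]$. If $n_m$ copies of $e_m$ were subtracted before this step, then
\[
\theta x^{(m)}-1\leq n_m\leq\theta x^{(m)}\ \text{ for each } m,\quad\text{and}\quad n_l=\theta x^{(l)}-1.
\]
So, with $\tau=1-\theta$, the coefficients of $z_j-\tau x$ lie in $[0,1]$, and the coefficient of $e_l$ is $1$. Hence the coefficients of $z_j-\tau(x+e_l)$ also lie in $[0,1]$. They are not all $1$: if $\tau>0$ then the coefficient of $e_l$ is $1-\tau$, while if $\tau=0$ then one of them is not an integer.

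Now write $x+e_l=a_1+\cdots+a_{N+1}$, and apply Lemma \ref{Lem:round2} with $z=z_j$ and $\xi=(\tau,\dots,\tau)$. As before, the subsum selected by $\epsilon$ and its complement satisfy (ii).
\end{proof}

\section{The number of holes}\label{sec:number}

Corollary \ref{Cor:excess} follows by taking $k=2d-1$ in Theorem \ref{Thm1} and in the next lemma.

\begin{lemma}\label{Lem:growth}
If $k\geq d$ then $h_k(A)\leq\binom kdh_d(A)$ and $h_k(A)\leq\binom{k+d-1}{d}e(A)$.
\end{lemma}

\begin{proof}
Take a triangulation $\mathcal T$ which attains $e(A)$. The vertices of each $\sigma\in\mathcal T$ form a basis of $\R^{d+1}$, and generate a cone $C_\sigma$. These cones cover $C$.

For the first bound we use the standard half-open decomposition of $C$. Fix $q$ in the interior of $C$, having no zero coefficient with respect to any of these bases. Assign $v\in C$ to the unique $\sigma$ for which $v+tq$ is in the interior of $C_\sigma$ for all small $t>0$. In terms of the basis given by $\sigma$, this says that $v^{(l)}\geq0$ when $q^{(l)}>0$, and that $v^{(l)}>0$ when $q^{(l)}<0$. At least one $q^{(l)}$ is positive. So if $\deg v\geq d+1$, then either $v^{(l)}\geq1$ for some $l$ of the first kind, or $v^{(l)}>1$ for some $l$ of the second. We can therefore subtract a vertex of $\sigma$ from $v$ to obtain another point assigned to $\sigma$, which is a hole if $v$ is. Hence each hole of degree $k$ is the sum of a hole $v'$ of degree $d$ and $k-d$ vertices of the simplex to which $v'$ is assigned. There are $\binom kd$ such sums for each $v'$.

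For the second bound, each lattice point of $C_\sigma$ is the sum of some vertices of $\sigma$ and one of the $d!\Vol(\sigma)$ lattice points $u$ whose coefficients lie in $[0,1)$. For a hole we must have $u\neq0$, so that $\deg u\geq1$. Each such $u$ gives rise to at most $\binom{k-1+d}d$ points of degree $k$, and we sum over $\sigma\in\mathcal T$.
\end{proof}

From now on we regard $A$ as a subset of $\Z^d$ again. The upper bound in Theorem \ref{Thm3} follows by taking $k=3$ in Theorem \ref{Thm1} and in the next lemma.

\begin{lemma}
If $d=2$ then $h_k(A)\leq k^2h_1(A)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
A triangulation of $H(A)$ with $f_0$ vertices, of which $\beta$ lie on the boundary, has $f_1=3f_0-\beta-3$ edges and $f_2=2f_0-\beta-2$ triangles, by Euler's formula. The number of points which are sums of $k$ vertices of a single triangle, repetitions allowed, is
\begin{equation}\label{eq:count}
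f_0+(k-1)f_1+\binom{k-1}2f_2 .
\end{equation}
If the vertex set is $A$ then \eqref{eq:count} is at most $\#kA$. If the vertex set is $H(A)\cap\Z^2$ then every triangle has area $\frac12$ by Pick's theorem, and so \eqref{eq:count} equals $\#(kH(A)\cap\Z^2)$. In passing from the first triangulation to the second, $f_0$ increases by $h=h_1(A)$ and $\beta$ does not decrease. Therefore
\[
h_k(A)\leq h+3(k-1)h+2\binom{k-1}2h=k^2h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:random}]
Let $k=2d$. By Theorem \ref{Thm1} it suffices to bound the expected value of $h_k(A)$. Let $n$ be a lattice point of $[0,kw]^d$, and let $\rho=\max_i\min(n_i,kw-n_i)$, which we may suppose is attained at $i=1$. Write $n$ as a sum of $k$ lattice points of $[0,w]^d$, each with first coordinate $\lfloor n_1/k\rfloor$ or $\lceil n_1/k\rceil$. For each $j$ with $1\leq j\leq \rho/(2k^2)$, add $2j$ to the first coordinates of the first $k-1$ summands, and subtract $2(k-1)j$ from that of the last. The new summands still lie in $[0,w]^d$, and different values of $j$ use disjoint sets of points. So the probability that $n\notin kA$ is at most $(1-p^k)^{\lfloor\rho/(2k^2)\rfloor}$. At most $2^d(\rho+1)^d$ points $n$ have a given value of $\rho$, and the resulting series converges to a sum which does not depend on $w$.
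\end{proof}

\section{Examples}\label{sec:examples}

We will use the following observation. If $n\in NH(A)\cap\Z^d$ is not in $NA$, but $n+A\subset(N+1)A$, then \eqref{eq:str} fails for $N$. Indeed, $aN-n=a(N+1)-(n+a)\in\mathcal P(a-A)$ for every $a\in A$.

\subsection{Theorem \ref{Thm1} is best possible}
Given $d,k,h\geq1$, let $r=k+h$, take any integer $w>2r$, and let
\[
A=\{0,1,\dots,w\}^d\setminus\{(j,0,\dots,0):\ 2\leq j\leq r\}.
\]
Every lattice point of $[0,Nw]^d$ off the first axis lies in $NA$. To see this, split its last $d-1$ coordinates among $N$ summands in such a way that the first summand is off the axis. The first coordinate of that summand may then be any integer in $[0,w]$, and that of each other summand may be $0$ or $w$. On the axis, $NA$ is the $N$-fold sumset of $\{0,1\}\cup\{r+1,\dots,w\}$, which is $\{0,\dots,N\}\cup\{r+1,\dots,Nw\}$.

The holes of $NA$ are therefore the points $(j,0,\dots,0)$ with $N<j\leq r$. In particular $h_k(A)=h$, and \eqref{eq:str} holds for all $N\geq r$. It fails for $N=r-1$, by the observation above with $n=(r,0,\dots,0)$. Hence $N_A=k+h$, which completes the proof of Theorem \ref{Thm1}.\footnote{For $d=1$ this example appears in \cite{GS}.}

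\subsection{The lower bound in Theorem \ref{Thm3}}
Suppose that $A=A'+\{0,u\}$, and that $n\pm u\in NA$ but $n\notin NA$. For each $a\in A'$ we have
\[
n+a=(n-u)+(a+u)\quad\text{and}\quad n+(a+u)=(n+u)+a,
\]
so that $n+A\subset(N+1)A$, and \eqref{eq:str} fails for $N$.

Now let $h\geq2$, and take $A'=\{(0,0),(h,1),(0,2)\}$ and $u=(1,0)$. The holes of $A$ are the $h$ points $(j,1)$ with $0\leq j<h$. If $N\geq2$ then $(j,2)\in NA$ exactly when $0\leq j\leq N$ or $2h\leq j\leq 2h+N$. Taking $N=2h-2$ and $n=(2h-1,2)$ shows that $N_A\geq 2h-1$. This completes the proof of Theorem \ref{Thm3}, and also shows that one cannot take $k=1$ in Theorem \ref{Thm1} when $d=2$.

\subsection{Small values of $k$}
Let $d\geq3$ and $1\leq k\leq\frac{d-1}2$. We construct sets with $h_k(A)=0$ and $N_A$ arbitrarily large. These are segmental fibrations of the kind studied in \cite{BDGM} and \cite{LM}.

Suppose first that $d=2r-1$, so that $k<r$. Let $p_1,\dots,p_r,q_2,\dots,q_{r-1}$ be a basis of $\Z^{d-1}$, let $q_r=0$, and define $q_1$ by
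\[
p_1+\cdots+p_r=q_1+\cdots+q_r.
\]
Up to scaling, this is the only affine relation in the set $D$ of these $2r$ points. Every $y\in\Z^{d-1}$ is an integer combination of the points of $D$ with coefficient sum $k$. All real combinations with this sum which equal $y$ are obtained from it by adding some $t$ to the coefficient of each $p_i$, and subtracting $t$ from that of each $q_i$. If $y\in kH(D)$ then the $t$ for which all coefficients are non-negative form a non-empty interval with integer endpoints. This interval is a single point, for otherwise at its right endpoint each $p_i$ would have coefficient at least $1$, whereas $k<r$. So $y$ has just one non-negative representation, and that has integer coefficients.

Let $s\geq r+2$ be an integer. Lift $D$ to a set $A'\subset\Z^d$ by appending the coordinate $s$ to $q_1$, and $0$ to the other points. Let $u=(0,\dots,0,1)$ and $A=A'+\{0,u\}$. By the last paragraph, each non-empty fibre of $kH(A)$ over a point of $\Z^{d-1}$ has the form $a+[0,k]u$ with $a\in kA'$, and so $h_k(A)=0$.

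Finally let $N=s-2$. The point
\[
y=(N-r)p_1+(p_1+\cdots+p_r)=(N-r)p_1+(q_1+\cdots+q_r)
\]
has only these two representations in $ND$. Hence $(y,j)\in NA$ exactly when $0\leq j\leq s-2$ or $s\leq j\leq 2s-2$. Taking $n=(y,s-1)$, we see as before that \eqref{eq:str} fails for $N$, and so $N_A\geq s-1$. If $d=2r$ then the same conclusions hold for $A\times\{0,1\}$.

\end{document}
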